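\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,enumitem,mdframed}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Bits}{\{0,1\}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\SharpP}{\#\mathsf{P}}
\newcommand{\SharpSAT}{\#\mathsf{SAT}}
\newcommand{\Prover}{\mathcal{P}}
\newcommand{\Verifier}{\mathcal{V}}
\newcommand{\Sim}{\mathsf{Sim}}
\newcommand{\defemph}[1]{\textbf{\emph{#1}}}

\title{Perfect Zero-Knowledge PCPs for $\SharpP$ from Random Decompositions}
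\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of the theorem of Gur, O'Connor and Spooner that $\SharpP$ has perfect zero-knowledge probabilistically checkable proofs. As in their theorem, the honest verifier is non-adaptive, and a single simulator handles every adaptive polynomial-time verifier.

The proof rests on a new PCP for sumcheck. To show that a polynomial sums to zero over the hypercube, the prover pads it with dummy variables and splits it, uniformly at random, into summands that each cancel along one coordinate. A single identity shows that a local view of the summands depends only on the values of the polynomial at the queried points. Simulation is then Gaussian elimination.
\end{abstract}

\tableofcontents

\section{Introduction}

A proof is \emph{zero knowledge} \cite{GMR89} if whatever a verifier sees while checking it could have been produced by an efficient \emph{simulator} that knows only the statement. It is \emph{perfect} zero knowledge (PZK) if the simulated and real distributions coincide. This is a delicate requirement for a probabilistically checkable proof (PCP), because the prover must fix its answers to all tests in advance, and a malicious verifier may combine answers that were meant for different tests.

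\paragraph{Zero-knowledge PCPs.}
Kilian, Petrank and Tardos \cite{KPT97} constructed PCPs for $\mathsf{NEXP}$ with statistical zero knowledge and an adaptive honest verifier. Gur, O'Connor and Spooner \cite{GOS24} achieved both perfect simulation and non-adaptive verification for $\SharpP$. They mask the sumcheck PCP with a polynomial that is antisymmetric on the hypercube. Most of their analysis goes into \emph{constraint location}, the task of finding the input values on which a given set of proof symbols depends. They solve it for random low-degree extensions, for their subcube sums, and for subcube sums of antisymmetric functions, and then compose the solutions.

Later work has strengthened the theorem but kept this difficulty. The PZK-PCPs for $\mathsf{NP}$ and $\mathsf{NEXP}$ in \cite{GOS25} use the sumcheck PCP of \cite{GOS24} as a component. For a fixed polynomial query bound, PZK-PCPs of quasilinear length are obtained from the recursive PCP of \cite{BS08}, analysed through locally simulatable sheaf codes \cite{GSZ26} or through a locator lemma based on the Corvaja--Zannier bound \cite{PF26}. The latter builds on the private PCPs of Bafna and Vyas \cite{BV26}, which rely on product expansion. This suggests the following question.
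\begin{center}
\emph{Is there a PZK-PCP for $\SharpP$ whose simulator has no constraints to locate?}
\end{center}

\subsection{Our results}

We construct such a PCP, and obtain an elementary proof of the main theorem of \cite{GOS24}.

\begin{itheorem}[informal, see Theorem~\ref{thm:main}]
\label{ithm:main}
Every language in $\SharpP$ has a PCP with a non-adaptive polynomial-time verifier that is perfect zero knowledge against all adaptive polynomial-time verifiers.
\end{itheorem}

Beyond linear algebra and interpolation, our proof for $\SharpSAT$ quotes only the Schwartz--Zippel lemma and Chebyshev's bound on primes. We also prove the low-degree test that we need. The main component is a sumcheck PCP for which the relevant input values can be read directly off the queries.

\begin{itheorem}[informal, see Theorem~\ref{thm:sampler} and Lemma~\ref{lem:sumcheck}]
There is a non-adaptive PCP for the claim that a low-degree polynomial $F$ sums to zero over $\Bits^n$, whose symbols are indexed by pairs $(x,y)\in\F^n\times\F^n$. Any $q<2^n$ adaptive queries $(x_1,y_1),\dots,(x_q,y_q)$ can be simulated perfectly and efficiently from $F(x_1),\dots,F(x_q)$.
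\end{itheorem}

\begin{remark}
A second result of \cite{GOS24} is a local simulator for random low-degree extensions. Our argument does not need it, and we do not reprove it.
\end{remark}

\section{Techniques}

Arithmetisation reduces $\SharpSAT$ to checking that a low-degree polynomial $F(X_1,\dots,X_n)$, which the verifier can evaluate, has mean zero over $\Bits^n$. The PCP derived from the sumcheck protocol \cite{LFKN92} lists partial sums of $F$, and a simulator cannot compute these. We take from \cite{GOS24} the principle that the masking randomness should sum to zero for a reason that the verifier can see locally. We apply it to the entire proof, so that no table of partial sums remains.

\subsection{Sumcheck by decomposition}

Suppose that
\[
F=G_1+\dots+G_n,\qquad\text{where}\quad G_i|_{X_i=0}+G_i|_{X_i=1}=0\quad\text{for every } i.
\]
Then $F$ has mean zero. Conversely, if $F$ has mean zero, the differences between its consecutive partial averages form such a decomposition. After a low-degree test, each of the displayed identities can be checked at a random point. Our prover sends a \emph{uniformly random} decomposition.

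As it stands, this proof can reveal values of $F$ away from the queried points. For instance, reading $G_i$ at the $i$-th unit vector, for each $i$, reveals $F(0,\dots,0)$. A simulator would again have to locate such dependencies.

\subsection{Dummy variables}

We remove these dependencies by regarding $F$ as a polynomial in $2n$ variables $(X,Y)$ that happens not to involve $Y$. A decomposition now has $2n$ summands, each of which may involve all the variables.

Let $S$ be a set of fewer than $2^n$ queries, and let $F(X)$ and $F'(X)$ be polynomials of mean zero that agree on $S$. Then $\Delta=F-F'$ vanishes on $S$. Since $S$ is small, some low-degree $K(Y)$ of mean one also vanishes on $S$. Consider the identity
\[
\Delta(X)\;=\;K(Y)\cdot\Delta(X)\;+\;\Delta(X)\cdot\bigl(1-K(Y)\bigr).
\]
In each product, the left factor vanishes on $S$ and the right factor has mean zero. Decomposing the right factors therefore decomposes $\Delta$ into summands that \emph{all vanish on $S$}. Adding these summands turns a random proof for $F'$ into a random proof for $F$ without changing any answer. So the simulator may replace $F$ by any such $F'$, and it finds one by solving a linear system.

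\paragraph{Sources of the ingredients.}
The polynomial $K$ comes from algebraic query lower bounds \cite{JKRS09,AW09}. Chiesa, Forbes and Spooner \cite{CFS17} used such bounds to commit to a value as a sum over extra variables, which is the closest precedent for our padding. In \cite{GOS25} that commitment hides the witness, while the sumcheck is still hidden by \cite{GOS24}. Our decomposition is a telescoped form of sumcheck. It is analogous to the certificate for vanishing on a subcube in \cite{BS08}, and to the splitting of a dual tensor codeword into axis-parallel parts (see, e.g., \cite{KP25}). Claim~\ref{claim:products} is the method of Raz and Shpilka \cite{RS05}, which \cite{BCFGRS17} used to sample random polynomials query by query. Sampling from a substitute input also occurs in \cite{CCGOS23,PF26}. Our contribution is the padded random decomposition and its locality (Lemma~\ref{lem:local}).

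\section{Preliminaries}

Throughout, $\F$ is a field of odd prime order, $n\ge1$, $d\ge2$ and $m=2n$. For a set $A$ of functions we write $A|_S=\{f|_S:f\in A\}$.

\paragraph{Polynomials.}
We use variables $(Z_1,\dots,Z_m)=(X_1,\dots,X_n,Y_1,\dots,Y_n)$. Let $\R$ be the space of polynomials over $\F$ of degree at most $d$ in each variable. Let $\R_X$ and $\R_Y$ be the subspaces involving only $X$ and only $Y$, respectively. Elements of all three spaces are evaluated at points of $\F^m$. The Schwartz--Zippel lemma says that, for nonempty $I\subseteq\F$, a nonzero element of $\R$ vanishes on at most an $md/|I|$ fraction of $I^m$.

\paragraph{Averaging.}
For $i\in[m]$ define a linear operator on $\R$ by
\[
E_iP=\tfrac12\bigl(P|_{Z_i=0}+P|_{Z_i=1}\bigr).
\]
These operators commute, satisfy $E_i^2=E_i$, and preserve $\R_X$ and $\R_Y$. If $P$ does not involve $Z_i$, then $E_iP=P$ and $E_i(PQ)=P\cdot E_iQ$. Put $E=E_1\cdots E_m$. The constant $EP$ is the \defemph{mean} of $P$ over $\Bits^m$.

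\subsection{Linear-algebraic claims}

\begin{claim}[cf.\ \cite{JKRS09,AW09}]
\label{claim:K}
If $S\subseteq\F^m$ and $|S|<2^n$, then some $K\in\R_Y$ has $K|_S=0$ and $EK=1$.
\end{claim}
\begin{proof}
The multilinear polynomials in $Y$ form a space of dimension $2^n$, so a nonzero one, $L$, vanishes on $S$. As $L$ is multilinear and nonzero, $L(b)\ne0$ for some $b\in\Bits^n$. Let $\delta_b(Y)$ be the multilinear polynomial that is $1$ at $b$ and $0$ on the rest of $\Bits^n$. Then $L\delta_b$ has individual degree at most $2\le d$, vanishes on $S$, and has mean $L(b)/2^n\neq0$. Rescale it to obtain $K$.
\end{proof}

A \defemph{product space} is given by lists $\Lambda_1,\dots,\Lambda_m$, each containing at most $d+1$ univariate polynomials of degree at most $d$. It is the span of all products $g_1(Z_1)\cdots g_m(Z_m)$ with $g_l\in\Lambda_l$.

\begin{claim}[cf.\ \cite{RS05,BCFGRS17}]
\label{claim:products}
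Given a product space $A$ and a nonempty $S\subseteq\F^m$, a basis of $A|_S$ can be computed in time $\poly(m,d,\log|\F|,|S|)$.
\end{claim}
\begin{proof}
Start with the all-ones vector in $\F^S$. For $l=1,\dots,m$, multiply each current vector pointwise by each vector $(g(z_l))_{z\in S}$ with $g\in\Lambda_l$, and keep only a basis of the span of these products. Pointwise multiplication is bilinear, so after step $l$ we have a basis for the span of the restrictions of all $g_1(Z_1)\cdots g_l(Z_l)$. No step produces more than $(d+1)|S|$ vectors.
\end{proof}

\subsection{Low-degree testing}

Let $I\subseteq\F$ have size $s>d$. Call $f\colon I^k\to\F^m$ \defemph{low-degree} if each of its components is given by a polynomial of individual degree at most $d$. A \defemph{$j$-line} is a set of $s$ points of $I^k$ that differ only in coordinate $j$. It is \defemph{bad} if the restriction of $f$ to it is not low-degree. Let $\varepsilon(f)$ be the sum over $j\in[k]$ of the fraction of $j$-lines that are bad. The following form of the classical axis-parallel test \cite{BFL91,FGLSS96,FHS94} is proved in Appendix~\ref{app:ldt}.

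\begin{lemma}
\label{lem:ldt}
Let $\eta=1/(4d+6)$. If $\varepsilon(f)+kd/s\le\eta$, then there is a low-degree $g\colon I^k\to\F^m$ such that, for uniformly random $r\in I^k$:
\begin{enumerate}[label=(\roman*),nosep]
\item with probability at least $1-2\eta$, $f(r)=g(r)$; and
\item with probability at least $1-3\eta$, $f$ and $g$ agree on all $k$ lines through $r$.
\end{enumerate}
\end{lemma}

\section{Balanced decompositions}

This section defines the set from which the prover samples and describes its linear structure. For an $m$-tuple $G$, write $\sigma(G)=G_1+\dots+G_m$.

\begin{definition}
A tuple $G\in\R^m$ is \defemph{balanced} if $E_iG_i=0$ for all $i\in[m]$. The set of \defemph{decompositions} of $F\in\R$ is
\[
\Pi_F=\{G\in\R^m: G\text{ is balanced and }\sigma(G)=F\}.
\]
\end{definition}

Put $D_i=(1-E_i)E_{i+1}\cdots E_m$ and $DP=(D_1P,\dots,D_mP)$. We have $E_iD_i=0$, and the sum $\sum_iD_i$ telescopes to $1-E$. Thus, for every $P\in\R$,
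\begin{equation}
\label{eq:telescope}
DP\text{ is balanced}\qquad\text{and}\qquad\sigma(DP)=P-EP.
\end{equation}
Note also that $D_iP=0$ if $P$ does not involve $Z_i$.

\begin{claim}
\label{claim:exists}
$\Pi_F$ is nonempty if and only if $EF=0$. In that case it is the coset $DF+\Pi_0$ of the linear space $\Pi_0$.
\end{claim}
\begin{proof}
If $G\in\Pi_F$, then $EF=\sum_iEE_iG_i=0$. If $EF=0$, then $DF\in\Pi_F$ by \eqref{eq:telescope}. The rest is linearity.
\end{proof}

The next claim says that $\Pi_0$ is generated by moving a polynomial from one summand to another. Its proof is the usual homotopy for a Koszul complex. Let $u_1,\dots,u_m$ be the unit vectors of length $m$.

\begin{claim}
\label{claim:kernel}
For $i\ne j$ let $\R_{ij}=(1-E_i)(1-E_j)\R$. Then $\Pi_0=\sum_{i\ne j}\R_{ij}\cdot(u_i-u_j)$.
\end{claim}
\begin{proof}
$\R_{ij}$ consists exactly of the polynomials killed by both $E_i$ and $E_j$. So each space on the right lies in $\Pi_0$. Conversely, let $G\in\Pi_0$ and put $R_{ij}=D_jG_i$ for $i,j\in[m]$. This polynomial is killed by both $E_i$ and $E_j$. Moreover $\sum_jR_{ij}=G_i-EG_i=G_i$ and $\sum_iR_{ij}=D_j\sigma(G)=0$. Hence $G=\sum_{i,j}R_{ij}\cdot(u_i-u_j)$, and the terms with $i=j$ vanish.
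\end{proof}

\section{Local simulation of random decompositions}

We now show that a random decomposition of a polynomial in $X$ alone can be sampled one point at a time. In the terminology of \cite{GOS24}, it is a locally simulatable encoding. Algorithms in this section may draw uniformly random elements of $\F$.

\begin{theorem}
\label{thm:sampler}
There is an algorithm with the following guarantee. Let $F\in\R_X$ have mean zero, and let $G$ be uniform in $\Pi_F$. Given oracle access to $F$, a set $S\subseteq\F^m$, answers $a\in\Pi_F|_S$ and a point $z\in\F^m$, the algorithm samples $G(z)$ conditioned on $G|_S=a$, in time $\poly(n,d,\log|\F|,|S|)$. If $|S\cup\{z\}|<2^n$, it evaluates $F$ only on $S\cup\{z\}$.
\end{theorem}

The heart of the proof is the following lemma.

\begin{lemma}[Locality]
\label{lem:local}
Let $F,F'\in\R_X$ have mean zero and agree on a set $S\subseteq\F^m$ with $|S|<2^n$. Then $\Pi_F|_S=\Pi_{F'}|_S$.
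\end{lemma}
\begin{proof}
Let $\Delta=F-F'$, take $K\in\R_Y$ from Claim~\ref{claim:K}, and set
\[
W=K\cdot D\Delta-\Delta\cdot DK.
\]
Thus $W_i=K\cdot D_i\Delta$ for $i\le n$, and $W_i=-\Delta\cdot D_iK$ for $i>n$. In each case the two factors involve disjoint sets of variables, so $W_i\in\R$. The first factor does not involve $Z_i$ and the second is killed by $E_i$, so $W$ is balanced. By \eqref{eq:telescope},
\[
\sigma(W)=K\Delta-\Delta(K-1)=\Delta.
\]
Hence $\Pi_F=\Pi_{F'}+W$. Finally, $W|_S=0$, because both $K$ and $\Delta$ vanish on $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampler}]
Let $U=S\cup\{z\}$. Restriction is linear, so $G|_U$ is uniform on $\Pi_F|_U$, which is a coset of $\Pi_0|_U$. It suffices to compute a basis of $\Pi_0|_U$ and one point $w\in\Pi_F|_U$. Gaussian elimination then lets us sample a uniform element of $\Pi_F|_U$ among those that extend $a$, and we output its value at $z$.

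\emph{The basis.} Applying $(1-E_i)(1-E_j)$ to monomials shows that $\R_{ij}$ is a product space. Its lists are $\{Z_l^e-\frac12:1\le e\le d\}$ for $l\in\{i,j\}$, and $\{Z_l^e:0\le e\le d\}$ for other $l$. Claims~\ref{claim:products} and~\ref{claim:kernel} therefore give a spanning set of $\Pi_0|_U$, and hence a basis.

\emph{The point, when $|U|<2^n$.} Consider the space of balanced tuples
\[
\B=\sum_{i\le n}\bigl((1-E_i)\R_X\bigr)\cdot u_i.
\]
Each $(1-E_i)\R_X$ is again a product space, with $\Lambda_l=\{1\}$ for $l>n$, so we can compute a basis of $\B|_U$. Evaluate $F$ on $U$ and solve the linear system
\[
w\in\B|_U,\qquad \sigma(w(v))=F(v)\quad\text{for all }v\in U.
\]
A solution exists because $DF\in\B$. Any solution is $G'|_U$ for some $G'\in\B$. The polynomial $F'=\sigma(G')$ lies in $\R_X$, has mean zero by Claim~\ref{claim:exists}, and agrees with $F$ on $U$. By Lemma~\ref{lem:local}, $w\in\Pi_{F'}|_U=\Pi_F|_U$.

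\emph{The point, when $|U|\ge2^n$.} Compute $w=(DF)|_U$ from the definition of $D$. Each value of each $D_iF$ takes at most $2^{m+1}\le2|U|^2$ evaluations of $F$.
\end{proof}

\section{ZKPCP for \texorpdfstring{$\SharpP$}{\#P}}

Write $\#\Phi$ for the number of satisfying assignments of a CNF $\Phi$, and let $\SharpSAT=\{(\Phi,N):\#\Phi=N\}$.

\begin{theorem}
\label{thm:main}
$\SharpSAT$ has a PCP with a non-adaptive verifier that is perfect zero knowledge against every adaptive polynomial-time verifier.
\end{theorem}

Following \cite{GOS24}, we treat $\SharpP$ as the class of languages that map to $\SharpSAT$ under a deterministic polynomial-time reduction. Theorem~\ref{ithm:main} follows by having the prover, verifier and simulator apply the reduction first.

\subsection{Zero-knowledge PCPs}

Our definitions are those of \cite{GOS24}.

\begin{definition}
A \defemph{PCP} for a language $\mathcal L$ is a randomised prover $\Prover$ together with a probabilistic polynomial-time oracle algorithm $\Verifier$. If $x\in\mathcal L$, then $\Verifier^\pi(x)$ always accepts for $\pi\gets\Prover(x)$. If $x\notin\mathcal L$, then $\Verifier^\pi(x)$ accepts with probability at most $1/2$ for every $\pi$. The verifier is \defemph{non-adaptive} if its queries depend only on $x$ and its coins.
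\end{definition}

\begin{definition}
The \defemph{view} of an oracle algorithm $\Verifier^*$ consists of its coins and the answers it receives. A PCP is \defemph{perfect zero knowledge} if there is an expected polynomial-time algorithm $\Sim$ such that, for every adaptive polynomial-time $\Verifier^*$ and every $x\in\mathcal L$, the output of $\Sim^{\Verifier^*}(x)$ has exactly the distribution of the view of $\Verifier^*(x)$ with oracle $\pi\gets\Prover(x)$.
\end{definition}

\subsection{The construction}

Let $\eta=1/(4d+6)$ and $T=2m/\eta$, and let $s$ be the least power of two with $s\ge dT$. Assume that $|\F|>s$, and put $I=\{0,1,\dots,s-1\}\subseteq\F$.

\begin{mdframed}[nobreak=true]
\begin{construction}
\label{con:pcp}
A PCP for the claim $EF=0$, where $F\in\R_X$ is given as an oracle.

\medskip\noindent\textbf{Proof:} Sample $G\in\Pi_F$ uniformly, and output its table $\pi\colon I^m\to\F^m$.

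\medskip\noindent\textbf{Verifier:} Run the following test $T$ times independently, and accept if every run passes. Choose $r\in I^m$ uniformly, read $\pi$ on the $m$ lines through $r$, and check that:
\begin{enumerate}[label=(\alph*),nosep]
\item none of these lines is bad;
\item $\pi_i(r^{i\to0})+\pi_i(r^{i\to1})=0$ for each $i\in[m]$, where $r^{i\to b}$ is $r$ with coordinate $i$ set to $b$; and
\item $\sigma(\pi(r))=F(r)$.
\end{enumerate}
\end{construction}
\end{mdframed}

The verifier is non-adaptive and runs in time $\poly(n,d,\log|\F|)$.

\begin{lemma}
\label{lem:sumcheck}
Let $F\in\R_X$. If $EF=0$, the verifier always accepts the honest proof. If $EF\ne0$, it accepts every $\pi\colon I^m\to\F^m$ with probability at most $1/2$.
\end{lemma}
\begin{proof}
Completeness follows from Claim~\ref{claim:exists} and the definition of $\Pi_F$.

For soundness, suppose that $\pi$ is accepted with probability greater than $1/2$. Since $(1-1/T)^T<1/2$, a single run fails with probability at most $1/T$. By check (a), $\varepsilon(\pi)\le m/T=\eta/2$. Also $md/s\le m/T=\eta/2$. So Lemma~\ref{lem:ldt} applies, and gives a low-degree function represented by some $G\in\R^m$.

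For at least a $1-3\eta-1/T>1/2$ fraction of the points $r$, the run passes and $\pi$ agrees with $G$ on all lines through $r$. By checks (b) and (c), the polynomials $E_1G_1,\dots,E_mG_m$ and $\sigma(G)-F$ vanish at every such $r$. As $md/s<1/2$, they are all zero by the Schwartz--Zippel lemma. Thus $G\in\Pi_F$, and $EF=0$ by Claim~\ref{claim:exists}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Phi$ have $n$ variables. We may assume that $n\ge1$ and $0\le N\le2^n$, since other instances can be decided without a proof. Identify the literals $x_i$ and $\neg x_i$ with $X_i$ and $1-X_i$, and let
\[
\hat\Phi(X)=\prod_{C\in\Phi}\Bigl(1-\prod_{\ell\in C}(1-\ell)\Bigr),
\]
where $C$ ranges over clauses. This polynomial agrees with $\Phi$ on $\Bits^n$. Its individual degree is at most $d$, where $d$ is the larger of $2$ and the number of literal occurrences in $\Phi$.

Define $s$ from $n$ and $d$ as above, and take the first $n+1$ primes greater than $s$. By Chebyshev's bound the $t$-th prime is $O(t\log t)$, so trial division finds them in polynomial time. For each such prime $p$, let $F_p=\hat\Phi-N/2^n$ over $\F_p$. This polynomial can be evaluated in polynomial time, and its mean is $(\#\Phi-N)/2^n$.

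The prover runs Construction~\ref{con:pcp} independently for each $F_p$ and outputs the resulting tables $\pi^{(p)}$. The verifier checks them all, and is non-adaptive and polynomial-time. Field elements are written in binary and read modulo $p$.

\medskip\noindent\textbf{Completeness and soundness.}
If $\#\Phi=N$, then every $F_p$ has mean zero. Otherwise $0<|\#\Phi-N|\le2^n$, so $\#\Phi-N$ has at most $n$ prime divisors, and some $F_p$ has nonzero mean. In both cases we conclude by Lemma~\ref{lem:sumcheck}.

\medskip\noindent\textbf{Zero knowledge.}
The simulator runs $\Verifier^*$ on fresh coins. For each $p$ it records the set $S_p$ of points of $\pi^{(p)}$ sampled so far, and their values $a_p$. When $\Verifier^*$ asks for $\pi^{(p)}(z)$, the simulator runs the algorithm of Theorem~\ref{thm:sampler} on $(S_p,a_p,z)$ with oracle $F_p$, then records and returns the result. We may assume that $\Verifier^*$ reads whole symbols, since a query to one bit can be answered from the symbol that contains it.

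Fix the coins of $\Verifier^*$ and a history of queries and answers that has positive probability. Each query is determined by the earlier answers. So, in the real experiment, this history occurs exactly when $\pi^{(p)}|_{S_p}=a_p$ for all $p$. The tables are independent, so the real answer to the next query $(p,z)$ is distributed as $\pi^{(p)}(z)$ conditioned on $\pi^{(p)}|_{S_p}=a_p$. This is what the simulator samples. By induction on the number of queries, the two views are identically distributed.

For every $q$, answering $q$ queries takes time $\poly(|\Phi|,q)$ given uniformly random field elements. Rejection sampling produces these exactly from fair coins in expected polynomial time.
\end{proof}

\begin{remark}[Strict polynomial time]
As in \cite{GOS24}, expected time is needed only to sample field elements, and it can be avoided for $\oplus\mathsf P$ by working in characteristic two. To do so here, increase $d$ by one, take $I=\F=\F_s$, fix $\theta\in\F\setminus\Bits$, and redefine $E_iP=(1-\theta)P|_{Z_i=0}+\theta P|_{Z_i=1}$. Use the same weights in check (b), and replace $Z_l^e-\frac12$ by $Z_l^e-\theta$. Claim~\ref{claim:K} still holds because every Boolean point has nonzero weight, and the other arguments are unchanged. The polynomial $F=\hat\Phi\cdot\prod_{i\le n}\bigl(\frac{1-X_i}{1-\theta}+\frac{X_i}{\theta}\bigr)-N$ then has $EF=0$ exactly when $\#\Phi\equiv N\pmod 2$.
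\end{remark}

\appendix
\section{Deferred proof of Lemma~\ref{lem:ldt}}
\label{app:ldt}

The argument follows the classical pattern of interpolating between slices and then using the expansion of the grid. We induct on $k$, the case $k=0$ being trivial. Let $k\ge1$ and write $\varepsilon=\varepsilon(f)$.

\paragraph{Agreement on half of the points.}
For $t\in I$ let $f_t=f(\cdot,t)$. The average of $\varepsilon(f_t)$ over $t$ is at most $\varepsilon$. At least $d+1$ values of $t$ satisfy $\varepsilon(f_t)\le\varepsilon+d/s$, since otherwise this average would exceed
\[
(1-d/s)(\varepsilon+d/s)=\varepsilon+(d/s)(1-\varepsilon-d/s)\ge\varepsilon.
\]
Choose $d+1$ such values. Each has $\varepsilon(f_t)+(k-1)d/s\le\eta$, so by induction $f_t$ differs from a low-degree $g_t$ on at most a $2\eta$ fraction of points. Interpolation in the last variable gives a low-degree $g$ with $g(\cdot,t)=g_t$ for the chosen $t$.

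Let $A=\{r:f(r)=g(r)\}$, and let $\alpha$ be its density in $I^k$. A line that is not bad and has $d+1$ points in $A$ is contained in $A$. Applying this to the $k$-lines gives
\[
\alpha\ge1-\eta-2\eta(d+1)=1/2.
\]

\paragraph{Agreement almost everywhere.}
Let $B_j$ be the set of points of $A$ whose $j$-line is not contained in $A$, and let $\beta_j$ be its density in $I^k$. A $j$-line that is not bad has at most $d$ points in $B_j$. Therefore $\sum_j\beta_j\le\varepsilon+kd/s\le\eta$.

Choose $v,v'\in I^k$ independently and uniformly, and walk from $v$ to $v'$ by replacing coordinates $1,\dots,k$ in turn. Every point of this walk is uniformly distributed. If $v\in A$ and $v'\notin A$, then some step $j$ leaves $A$, and so starts in $B_j$. Hence $\alpha(1-\alpha)\le\sum_j\beta_j\le\eta$. Since $\alpha\ge1/2$, we get $1-\alpha\le2\eta$, which is (i). The set $A\setminus\bigcup_jB_j$ has density at least $1-3\eta$, which is (ii). \qed

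\end{document}
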